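\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Second homotopy modules of four-manifolds]{On the second homotopy modules of stably diffeomorphic four-manifolds with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}


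\begin{abstract}
Let $M$ and $M'$ be closed, oriented, and smooth $4$-manifolds with finite fundamental group $G$. If they are stably diffeomorphic, then $\pi_2(M)$ and $\pi_2(M')$ are stably isomorphic over $\bZ G$. In this paper, we shall show that these modules need not be isomorphic, even up to automorphisms of $G$. This settles a problem left open by T. Hofmann and J. Nicholson. For $G=(\bZ/n\bZ)^d$ with $n$ odd, we shall determine the exact number of modules which occur in the stable class of the double of the standard presentation complex, and this number is unbounded for $d=4$. We shall also construct arbitrarily large families of examples which consist entirely of doubles, with $G$ metabelian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ and $M'$ be closed, connected, oriented, and smooth $4$-manifolds. They are said to be \emph{stably diffeomorphic} if
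\[ M\# k(S^2\times S^2)\cong M'\# k(S^2\times S^2)\mbox{ for some }k\geq0.\]
In this case, their fundamental groups may be identified with one group $G$, and we have an isomorphism of $\bZ G$-modules
\[ \pi_2(M)\oplus(\bZ G)^{2k}\simeq\pi_2(M')\oplus(\bZ G)^{2k}.\]
M. Kreck and J. A. Schafer \cite{KS} discovered that $M$ and $M'$ need not be homotopy equivalent, and I. Hambleton and J. Nicholson \cite[Theorem C]{HaN} later found arbitrarily large families of such manifolds. Their examples have finite fundamental group, and are \emph{doubles} of finite $2$-complexes. Here the double $M(X)$ of $X$ is the boundary of a $5$-dimensional spin thickening of $X$.

\vspace{1mm}

It was asked in \cite[Question 1.5]{HaN} whether stably diffeomorphic manifolds may already be distinguished by $\pi_2$. Since the identification of fundamental groups is a matter of choice, one should compare the modules up to \emph{$\Aut(G)$-isomorphism}, that is, up to isomorphism after twisting by an automorphism of $G$. Recently, T. Hofmann and J. Nicholson \cite{HoN} gave examples with the infinite group $G=(\bZ/4\bZ)^4*\bZ$. The following remained open.

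\begin{question}\label{Q1}Do there exist stably diffeomorphic $M$ and $M'$ with $G$ finite such that $\pi_2(M)$ and $\pi_2(M')$ are not $\Aut(G)$-isomorphic?
\end{question}

\begin{question}\label{Q2}May the group $G$ in Question~\ref{Q1} be taken to be abelian?
\end{question}

\begin{question}\label{Q3}May the manifolds in Question~\ref{Q1} be taken to be doubles?
\end{question}

As explained in \cite{HoN}, finding examples as in Question~\ref{Q1} was the original aim of that work, but the results obtained there for finite groups all go in the opposite direction. It is proven in \cite{HoN} that no example exists when $G$ has periodic cohomology, when $|G|\leq8$, or when $G$ has a cyclic normal subgroup of odd order whose quotient is an ambivalent $2$-group. (A group is ambivalent if each element is conjugate to its inverse.) It is also proven there that no example exists among doubles when $G$ is abelian or ambivalent, and that the families in \cite{HaN} are not distinguished by $\pi_2$.

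\vspace{1mm}

Our goal is to show that all three questions have an affirmative answer; see Theorems~\ref{thm abelian} and~\ref{thm doubles} below. We shall in fact obtain families of any finite size. Infinite families cannot exist when $G$ is finite, by \cite[p.~87]{HK}.

\subsection{Set-up and notation} From now on, all manifolds are closed, connected, and oriented, unless stated otherwise. Let $G$ be a finite group. A \emph{lattice} is a $\bZ G$-module $L$ which is free of finite rank over $\bZ$. Its dual is $L^*=\Hom_\bZ(L,\bZ)$ with the contragredient action. Homology and cohomology have coefficients in $\bZ$ when none are displayed.

\vspace{1mm}

By a \emph{third syzygy}, we shall mean a lattice $J$ together with an exact sequence
\[ 0\longrightarrow J\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0\longrightarrow\bZ\longrightarrow0\]
in which the $F_i$ are free of finite rank over $\bZ G$. Dimension shifting in Tate cohomology then gives identifications
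\begin{equation}\label{shift}\tH^0(G;J)=\tH^{-3}(G)=H_2(G)\mbox{ and }\tH^0(G;J^*)=H^3(G).\end{equation}
For a finite $2$-complex $X$ with fundamental group $G$, the module $\pi_2(X)$ is a third syzygy, and by \cite[Proposition II.4]{KS}, we have
\begin{equation}\label{double}\pi_2(M(X))\simeq\pi_2(X)\oplus\pi_2(X)^*.\end{equation}
Finally, given a lattice $L$ and a class $\kappa\in H^3(G;L)$, define
\[ \tau_\kappa:\Hom_{\bZ G}(L,\bZ)\longrightarrow H^3(G);\hspace{1em}\tau_\kappa(f)=f_*(\kappa).\]

All of our obstructions come from the next proposition. The idea of computing determinants on Tate cohomology, and then comparing them with global units, goes back to the bias invariant of W. Metzler \cite{Metzler} and of A. J. Sieradski and M. N. Dyer \cite{SD}. It was applied in \cite{HoN} to modules of the form (\ref{double}), for the group $(\bZ/4\bZ)^4$ and with Laurent polynomial coefficients.

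\begin{prop}\label{Tate}Let $V=(\bZ/n\bZ)^d$ with $d\geq3$, and let $J$ and $J'$ be third syzygies over $\bZ V$.
\begin{enumerate}[(a)]
\item Via (\ref{shift}), every homomorphism $J\longrightarrow J'$ or $J^*\longrightarrow J'^*$ induces multiplication by an integer on $\tH^0(V;-)$.
\item Every homomorphism $J\longrightarrow J'^*$ induces the zero map on $\tH^0(V;-)$.
\item Let $L$ be stably isomorphic to $J\oplus J^*$ and let $\kappa,\kappa'\in H^3(V;L)$. If $\tau_\kappa$ is surjective, then $\tau_{\kappa'}$ is an integer multiple of $\tau_\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}Recall that $H_2(V)=\bigwedge^2V$ and that $H^3(V)$ is its Pontryagin dual. We first claim that the cup product
\begin{equation}\label{product}\tH^6(V)\times\tH^{-3}(V)\longrightarrow\tH^3(V)\mbox{ is zero}.\end{equation}
The group $\tH^{-3}(V)=\bigwedge^2V$ is generated by corestrictions from direct factors $A\simeq(\bZ/n\bZ)^2$ of $V$. By the projection formula, it is then enough to show that corestriction from $H^3(A)$ to $H^3(V)$ is zero. Since $A$ is a direct factor, every class in $H^3(A)$ is the restriction of some $\xi\in H^3(V)$. Its corestriction is $n^{d-2}\xi=0$, as required.

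\vspace{1mm}

We now work with lattices modulo the maps which factor through a projective module. In this category, we have $J\simeq J'\simeq\Omega^3\bZ$ and $J^*\simeq J'^*\simeq\Omega^{-3}\bZ$. The morphisms from $\Omega^i\bZ$ to $\Omega^j\bZ$ form the group $\tH^{i-j}(V)$, and composition is the cup product up to sign; see \cite[Chapter VI]{Brown}. Hence, part (a) holds because $\tH^0(V)=\bZ/|V|\bZ$, and part (b) holds by (\ref{product}).

\vspace{1mm}

In part (c), the class $\kappa$ is a morphism $\Omega^3\bZ\longrightarrow\Omega^3\bZ\oplus\Omega^{-3}\bZ$, with components $\kappa_0\in\tH^0(V)$ and $\kappa_6\in\tH^6(V)$. Similarly, any $f:L\longrightarrow\bZ$ has components $f_3\in\tH^3(V)$ and $f_{-3}\in\tH^{-3}(V)$. By (\ref{product}), we have
\[ \tau_\kappa(f)=\kappa_0f_3\pm\kappa_6f_{-3}=\kappa_0f_3,\]
and likewise for $\kappa'$. If $\tau_\kappa$ is surjective, then $\kappa_0$ is coprime to $n$, and the claim follows.
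\end{proof}

\subsection{The main theorems} First, let $n\geq3$ be odd, let $d\geq2$, and consider $G=(\bZ/n\bZ)^d$. Write $D_{n,d}$ for the double of the $2$-complex of the presentation
\begin{equation}\label{standard}\langle g_1,\dots,g_d\mid g_i^n\ (1\leq i\leq d),\ [g_i,g_j]\ (1\leq i<j\leq d)\rangle.\end{equation}
Put $e=d(d-1)/2$, and define
\[ \Sigma_{n,d}=\{\mbox{primes }p\mbox{ dividing }n:-1\mbox{ is not an $e$th power modulo }p\}.\]

\begin{thm}\label{thm abelian}Let $G=(\bZ/n\bZ)^d$ be as above, and put
\[ \nu=2^{\max\{|\Sigma_{n,d}|-1,\,0\}}.\]
\begin{enumerate}[(a)]
\item There exist $\nu$ smooth spin $4$-manifolds, all stably diffeomorphic to $D_{n,d}$, whose second homotopy modules are pairwise not $\Aut(G)$-isomorphic.
\item The second homotopy modules of the topological $4$-manifolds stably homeomorphic to $D_{n,d}$ fall into at most $\nu$ classes under $\Aut(G)$-isomorphism.
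\end{enumerate}
\end{thm}

Thus, exactly $\nu$ modules occur, in both the smooth and the topological category.

\begin{example}Take $d=4$, so that $e=6$. Then $\Sigma_{n,4}$ consists of the prime divisors $p$ of $n$ with $p\equiv3\pmod4$. For $G=(\bZ/21\bZ)^4$, we obtain exactly two modules, and this answers Questions~\ref{Q1} and~\ref{Q2}. If $n$ is a product of $s$ distinct primes of this kind, then we obtain exactly $2^{s-1}$ modules.
\end{example}

By the result of \cite{HoN} on abelian groups, only one of these $\nu$ modules comes from a double. Our manifolds are instead obtained by surgery on $3$-torus bundles over the circle.

\vspace{1mm}

Next, we turn to Question~\ref{Q3}. Let $C_4$ denote a cyclic group of order four.

\begin{thm}\label{thm doubles}Let $p$ be an odd prime and let $G=(\bZ/p\bZ)^4\wr C_4$. Then, there exist finite $2$-complexes $Y_1,\dots,Y_m$ with fundamental group $G$, where $m\geq(p-1)/8$, such that:
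\begin{enumerate}[(a)]
\item The manifolds $M(Y_j)\#(S^2\times S^2)$ are all diffeomorphic.
\item The modules $\pi_2(M(Y_j))$ are pairwise not $\Aut(G)$-isomorphic.
\end{enumerate}
\end{thm}

In both theorems, the order of $G$ must have at least two prime divisors for us to obtain an example. We do not decide whether there are examples in which $G$ has prime power order.

\section{Comparison between manifolds with abelian fundamental group}

This section is devoted to Theorem~\ref{thm abelian}. Throughout, we have $G=(\bZ/n\bZ)^d$ with $n$ odd, and $J$ denotes $\pi_2$ of the $2$-complex of (\ref{standard}). That complex has Euler characteristic $e+1$, so $\chi(D_{n,d})=2e+2$.

\subsection{Construction of the manifolds} Fix a factorization $n=qr$ into coprime positive integers. Let $x,y,z$ be a basis of $\bZ^3$, and define $A\in\mathrm{SL}_3(\bZ)$ by
\[ Ax=x+ry,\hspace{1em}Ay=y+qz,\hspace{1em}Az=z.\]
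Let $N$ be the mapping torus of $A$ acting on $T^3=\mathbb{R}^3/\bZ^3$. Then $\pi_1(N)=\bZ^3\rtimes\langle t\rangle$, where $t$ acts as $A$. Since $A$ is unipotent, the tangent bundle of $N$ has a filtration whose quotients are trivial line bundles. Hence $N$ is parallelizable, and in particular it is spin with signature and Euler characteristic zero.

\begin{lem}\label{pi1}The quotient of $\pi_1(N)$ by the normal closure of $x^r$ and $t^q$ is
\[ \langle z,t\rangle\times\langle x,y\rangle\simeq(\bZ/q\bZ)^2\times(\bZ/r\bZ)^2\simeq(\bZ/n\bZ)^2.\]
Moreover, the fundamental class of $N$ maps to zero in $H_4((\bZ/n\bZ)^2)$.
\end{lem}
\begin{proof}Let us write the image of $\bZ^3$ in the quotient additively. There, we have $rx=0$, and $A^q$ acts trivially. It follows that
\[ qr^2z=(A-1)^2(rx)=0\mbox{ and }q^2z=(A^q-1)y=0,\]
whence $qz=0$. Using this, we also obtain
\[ r^2y=(A-1)(rx)=0\mbox{ and }qry=(A^q-1)x=0,\]
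whence $ry=0$. The quotient is therefore abelian, and the first claim follows by abelianizing its presentation.

\vspace{1mm}

Since $q$ and $r$ are coprime, we may prove the second claim for each of the two factors separately. The map to $(\bZ/r\bZ)^2$ factors through $\pi_1(N)/\langle z\rangle$. This is the fundamental group of an aspherical $3$-manifold, so its fourth homology is zero. The map to $(\bZ/q\bZ)^2$ factors through $(\bZ/q\bZ)\times\langle t\rangle$, and
\[ H_4((\bZ/q\bZ)\times\langle t\rangle)\simeq H_3(\bZ/q\bZ).\]
Under this isomorphism, the image of $[N]$ corresponds to that of the fiber $[T^3]$. The latter is zero because $\bZ^3\longrightarrow\bZ/q\bZ$ factors through $\bZ$.
\end{proof}

Put $g_1=xz$ and $g_2=yt$, whose images form a basis of $(\bZ/n\bZ)^2$. Take the connected sum of $N$ with $d-2$ copies of $S^1\times S^3$, and call the new generators $g_3,\dots,g_d$. We now perform surgery on disjoint circles representing
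\begin{enumerate}[(i)]
\item the $d$ elements $x^r,t^q,g_3^n,\dots,g_d^n$,
\item the $e-1$ commutators $[g_i,g_j]$ with $i<j$ and $(i,j)\neq(1,2)$,
\end{enumerate}
using the framings over which a fixed spin structure extends. Let $M_{q,r}$ denote the resulting smooth spin manifold. By Lemma~\ref{pi1}, its fundamental group is $G$.

\begin{prop}\label{stable}The manifold $M_{q,r}$ is stably diffeomorphic to $D_{n,d}$, and its fundamental class maps to zero in $H_4(G)$.
\end{prop}
\begin{proof}By \cite[Theorem C]{Kreck}, two smooth spin $4$-manifolds with fundamental group $G$ and equal Euler characteristics are stably diffeomorphic if they define the same class in $\Omega_4^{\mathrm{Spin}}(BG)$. Here, we have
\[ \chi(M_{q,r})=-2(d-2)+2d+2(e-1)=2e+2=\chi(D_{n,d}).\]
Since $|G|$ is odd, the Atiyah--Hirzebruch spectral sequence shows that a class in $\Omega_4^{\mathrm{Spin}}(BG)$ is determined by its signature and its image in $H_4(G)$. By construction, the manifold $M_{q,r}$ is spin bordant over $BG$ to $N$, so its class is zero by Lemma~\ref{pi1}. The class of $D_{n,d}$ is also zero because it bounds a thickening.
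\end{proof}

\subsection{The lattice of spherical classes} Write $M=M_{q,r}$ and $L=\pi_2(M)$. Let $H$ be the quotient of $H_2(M)$ by its torsion, equipped with the intersection form. Let $h:L\longrightarrow H$ be the Hurewicz map, and put
\[ \Lambda=h(L)\mbox{ and }P=\{\xi\in\bQ\otimes H:\xi\cdot\Lambda\subset\bZ\}.\]
Since $G$ is finite, the map $h$ identifies $\Lambda$ with the coinvariants of $L$ modulo torsion. We may therefore identify
\[ P=\Hom_{\bZ G}(L,\bZ)\mbox{ via }\xi\mapsto(v\mapsto\xi\cdot h(v)).\]
Let $\kappa\in H^3(G;L)$ be the first $k$-invariant of $M$, and put $\tau=\tau_\kappa$. The spectral sequence of the universal cover gives the exact sequence
\[ H^2(M)\longrightarrow\Hom_{\bZ G}(L,\bZ)\stackrel{\tau}{\longrightarrow}H^3(G).\]
By Poincar\'e duality, this says that $\tau:P\longrightarrow H^3(G)$ has kernel $H$.

\begin{lem}\label{basis}We have $P=\frac1n\Lambda$, and $\tau$ is surjective. Moreover, there is a basis $\alpha_1,\dots,\alpha_e,\beta_1,\dots,\beta_e$ of $P$ with the following properties.
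\begin{enumerate}[(a)]
\item The form $b(\xi,\eta)=n(\xi\cdot\eta)$ is integral on $P$, and
\[ b(\alpha_i,\alpha_j)\equiv b(\beta_i,\beta_j)\equiv0,\hspace{1em}b(\alpha_i,\beta_j)\equiv\delta_{ij}\pmod n.\]
\item The kernel of $\tau$ is spanned by $q\alpha_1$, $r\beta_1$, and $\alpha_j,n\beta_j$ for $2\leq j\leq e$.
\end{enumerate}
\end{lem}
\begin{proof}In $N$, let $T_1$ be the mapping torus of the circle $\mathbb{R}z/\bZ z$, and let $T_2$ be the torus spanned by $x$ and $y$ in a fiber. They have trivial normal bundles and meet transversely in one point. We may take them to be disjoint from all of the surgeries, and orient them so that $T_1\cdot T_2=1$.

\vspace{1mm}

Let $S_2,\dots,S_e$ be the belt spheres of the surgeries in (ii). They have trivial normal bundles, and are disjoint from each other as well as from $T_1$ and $T_2$. Each circle in (ii) is null-homologous, so a parallel copy of it bounds a $2$-chain in the complement of the surgery regions. Capping off this chain with a disk in the surgered manifold, we obtain classes $U_2,\dots,U_e$ with $U_i\cdot S_j=\delta_{ij}$. After adding multiples of $T_1$ and $T_2$, we may assume that each $U_j$ is orthogonal to $T_1$ and $T_2$. The $2e$ classes $T_1,T_2,U_j,S_j$ have a unimodular Gram matrix, and $H$ has rank $2e$, so they form a basis of $H$.

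\vspace{1mm}

By Hopf's theorem, the cokernel of $L\longrightarrow H_2(M)$ is $H_2(G)\simeq(\bZ/n\bZ)^e$. The torsion of $H_2(M)$ is Poincar\'e dual to the image of $H^2(G)$. It maps to zero in $H_2(G)$ because $[M]$ maps to zero in $H_4(G)$. Hence, we have $H/\Lambda\simeq H_2(G)$. The images of $T_1$ and $T_2$ in $H_2(G)=\bigwedge^2G$ are $\pm z\wedge t$ and $\pm x\wedge y$, and so $\Lambda$ contains
\begin{equation}\label{Lambda} qT_1,\hspace{1em}rT_2,\hspace{1em}nU_j,\hspace{1em}S_j\hspace{1em}(2\leq j\leq e).\end{equation}
These span a sublattice of index $n^e$ in $H$, so they form a basis of $\Lambda$. Their Gram matrix is $n$ times a unimodular matrix, whence $P=\frac1n\Lambda$. Now, take
\[ \alpha_1=T_1/r,\hspace{1em}\beta_1=T_2/q,\hspace{1em}\alpha_j=U_j,\hspace{1em}\beta_j=S_j/n\hspace{1em}(2\leq j\leq e),\]
and then interchange the names of $\alpha_1$ and $\beta_1$, so that $T_2=q\alpha_1$ and $T_1=r\beta_1$. Properties (a) and (b) are immediate. Finally, we have $[P:H]=n^e=|H^3(G)|$, and so $\tau$ is surjective.
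\end{proof}

\subsection{Proof of Theorem~\ref{thm abelian} (a)} For each prime $p$ dividing $n$, define
\[ \sigma_p(q,r)=\begin{cases}1&\mbox{if $p$ divides $r$},\\-1&\mbox{if $p$ divides $q$}.\end{cases}\]

\begin{prop}\label{signs}Let $d\geq3$, and suppose that $\pi_2(M_{q,r})$ and $\pi_2(M_{q',r'})$ are $\Aut(G)$-isomorphic. Then, there exists $\epsilon\in\{\pm1\}$ such that $\epsilon\,\sigma_p(q,r)\sigma_p(q',r')$ is an $e$th power modulo $p$ for every prime $p$ dividing $n$.
\end{prop}
\begin{proof}We shall use a dash for the objects associated to $M_{q',r'}$. Changing the identification of its fundamental group with $G$ does not affect Lemma~\ref{basis}. Also, the twist of a third syzygy by an automorphism is again a third syzygy. In view of Proposition~\ref{stable} and (\ref{double}), we may then assume that there is a $\bZ G$-isomorphism $f:L\longrightarrow L'$, and that Proposition~\ref{Tate} (c) applies to both $L$ and $L'$.

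\vspace{1mm}

The intersection forms of the universal covers are $G$-invariant and unimodular. Hence, the map $f$ has an adjoint $f^\dagger:L'\longrightarrow L$, which is also a $\bZ G$-isomorphism. Passing to coinvariants and using $P=\frac1n\Lambda$, we obtain isomorphisms
\[ \varphi:P\longrightarrow P'\mbox{ and }\varphi^\dagger:P'\longrightarrow P\]
induced by $f$ and $f^\dagger$. They are adjoint with respect to $b$ and $b'$, because
\[ h(v)\cdot h(w)=\sum_{g\in G}v\cdot gw\mbox{ for all }v,w\in L,\]
and similarly for $L'$. When $P$ and $P'$ are viewed as groups of homomorphisms to $\bZ$, this means that $\varphi^\dagger$ is composition with $f$, and $\varphi$ is composition with $f^\dagger$. We then have $\tau\circ\varphi^\dagger=\tau_{f_*\kappa}$ and $\tau'\circ\varphi=\tau_{f^\dagger_*\kappa'}$. By Proposition~\ref{Tate} (c), there exist $a,a'\in\bZ$ such that
\begin{equation}\label{scalars}\tau\circ\varphi^\dagger=a\tau'\mbox{ and }\tau'\circ\varphi=a'\tau.\end{equation}

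Let $\epsilon\in\{\pm1\}$ be the determinant of $\varphi$ with respect to the bases in Lemma~\ref{basis}. Fix a prime $p$ dividing $n$, and reduce modulo $p$. Interchange $\alpha_1$ with $\beta_1$ if $p$ divides $q$, and interchange $\alpha_1'$ with $\beta_1'$ if $p$ divides $q'$. With respect to the new bases, we have
\[ \det(\varphi)=\epsilon\,\sigma_p(q,r)\sigma_p(q',r').\]
The congruences in Lemma~\ref{basis} (a) still hold. By Lemma~\ref{basis} (b), the kernel of
\[ \tau:P/pP\longrightarrow H^3(G)/pH^3(G)\]
is now the span $K$ of $\alpha_1,\dots,\alpha_e$, and similarly for $\tau'$. Fix a basis of the target, and let $B,B'\in\mathrm{GL}_e(\bF_p)$ be the matrices with columns $\tau(\beta_j)$ and $\tau'(\beta_j')$, respectively.

\vspace{1mm}

By (\ref{scalars}), we have $\varphi(K)\subset K'$ and $\varphi^\dagger(K')\subset K$. Moreover, the maps induced by $\varphi$ and $\varphi^\dagger$ on the quotients have matrices $a'B'^{-1}B$ and $aB^{-1}B'$, respectively. Since
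\[ b'(\varphi(\alpha_i),\beta_j')=b(\alpha_i,\varphi^\dagger(\beta_j')),\]
the matrix of $\varphi:K\longrightarrow K'$ is the transpose of $aB^{-1}B'$. It follows that
\[ \det(\varphi)\equiv\det(aB^{-1}B')\det(a'B'^{-1}B)\equiv(aa')^e\pmod p,\]
and this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm abelian} (a)]We may assume that $\Sigma_{n,d}$ is non-empty. Then $e$ is even and so $d\geq4$. By Proposition~\ref{signs}, the $\Aut(G)$-isomorphism class of $\pi_2(M_{q,r})$ determines the vector $(\sigma_p(q,r))_{p\in\Sigma_{n,d}}$ up to an overall sign. Every vector of signs comes from some factorization $n=qr$, so we obtain at least $\nu$ classes. The manifolds are stably diffeomorphic to $D_{n,d}$ by Proposition~\ref{stable}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm abelian} (b)} In this subsection, put $L=\pi_2(D_{n,d})=J\oplus J^*$, and write $L_p=\bZ_p\otimes L$ for each prime $p$. The trivial character of $G$ occurs in $\mathbb{C}\otimes L$ with multiplicity $2e$, and every other character with multiplicity $2e+2$. Any automorphism of $\bQ_p\otimes L$ thus has a determinant in $(\bQ_pG)^\times$, computed separately on each simple factor of $\bQ_pG$. Let $\mathcal{I}$ be the idele group of $\bQ G$, and define
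\[ \mathcal{U}=\prod_p(\bZ_pG)^\times,\hspace{1em}\Delta=\prod_p\det(\Aut_{\bZ_pG}(L_p)),\hspace{1em}\mathcal{C}=\frac{\mathcal{I}}{(\bQ G)^\times\Delta}.\]

We shall use the following description of the genus of $L$, due to H. Jacobinski \cite{Jac} and A. Fr\"ohlich \cite{Fro}. Let $L'$ be a lattice with $L'_p\simeq L_p$ for all $p$. Embed $L'$ into $\bQ\otimes L$, and write $L_p'=\psi_p(L_p)$, where $\psi_p$ is an automorphism of $\bQ_p\otimes L$. Then, the class
\[ \mathrm{cl}(L')=[(\det\psi_p)_p]\in\mathcal{C}\]
is well-defined and determines $L'$ up to isomorphism. This is a consequence of strong approximation, which applies because the endomorphism algebra of $\bQ\otimes L$ is a product of matrix algebras over number fields.

\vspace{1mm}

Let $\fa$ be the ideal of $\bZ G$ generated by $n$ and the augmentation ideal, so that $\bZ G/\fa=\bZ/n\bZ$. Reduction modulo $\fa$ gives a surjection $\mathcal{U}\longrightarrow(\bZ/n\bZ)^\times$.

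\begin{lem}\label{trace}The values of all homomorphisms $L\longrightarrow\bZ G$ generate the ideal $\fa$. Moreover, the natural map $\mathcal{U}\longrightarrow\mathcal{C}$ factors through a homomorphism
\[ \rho:(\bZ/n\bZ)^\times\longrightarrow\mathcal{C}.\]
\end{lem}
\begin{proof}Let $F_*$ be the tensor product of the standard periodic resolutions of the $d$ cyclic factors of $G$. Then $J$ is the image of $F_3\longrightarrow F_2$. Up to sign, the non-zero entries of this map are the elements $g_i-1$ and $1+g_i+\cdots+g_i^{n-1}$, and all of them occur because $d\geq2$. They generate $\fa$. Since $F_2/J$ is a lattice, every homomorphism $J\longrightarrow\bZ G$ extends to $F_2$. Hence, the values of such homomorphisms generate $\fa$. The corresponding ideal for $J^*$ is the image of $\fa$ under the involution $g\mapsto g^{-1}$, which is again $\fa$. This proves the first claim.

\vspace{1mm}

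For the second claim, write $\bZ_pG$ as a product of local rings $R$, and put $L_R=R\otimes_{\bZ G}L$. Suppose that $\fa R=R$. Then either $p\nmid n$ or $R\otimes_{\bZ G}\bZ=0$, so $L_R$ is projective. It is thus free of positive rank, and every unit of $R$ is the determinant of an automorphism of $L_R$. Suppose instead that $\fa R\neq R$. For any $v\in L_R$ and $f\in\Hom_R(L_R,R)$, the map $w\mapsto w+f(w)v$ is then an automorphism of $L_R$ with determinant $1+f(v)$. By the first claim, these determinants generate $1+\fa R$. It follows that the kernel of $\mathcal{U}\longrightarrow(\bZ/n\bZ)^\times$ lies in $\Delta$.
\end{proof}

Recall that the \emph{Swan subgroup} of the locally free class group $\Cl(\bZ G)=\mathcal{I}/(\bQ G)^\times\mathcal{U}$ consists of the classes of the ideals $(k,\sum_{g\in G}g)$, where $k$ is coprime to $|G|$. By a theorem of S. V. Ullom \cite{Ullom}, its exponent divides the Artin exponent of $G$, and hence divides $|G|$; also see \cite[Section 53]{CR}. In our case, it therefore has odd order.

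\begin{lem}\label{Swan}We have $\rho(-1)=1$, and $\rho(k^e)=1$ for all $k\in(\bZ/n\bZ)^\times$ whose order is a power of two.
\end{lem}
\begin{proof}The first claim holds because $-1\in(\bQ G)^\times$. For the second, lift $k$ to an element of $\prod_p\bZ_p^\times$ of the same order, with component $1$ at all $p\nmid n$. Let $\omega\in\mathcal{I}$ be the idele which equals $1$ on the factor $\bQ$ of $\bQ G$ given by the trivial character, and equals $k$ on all other factors.

\vspace{1mm}

Choose an integer $k_0$ congruent to this lift modulo $|G|$. The ideal $(k_0,\sum_gg)$ is trivial at the primes not dividing $k_0$. At the other primes, it is generated by the element of $\bQ G$ which equals $1$ at the trivial character and $k_0$ elsewhere. Dividing by this global element, we see that the class of the ideal in $\Cl(\bZ G)$ is that of $\omega^{-1}$. Since the order of $\omega$ is a power of two, this class is trivial by Ullom's theorem. We may then write $\omega=\gamma\upsilon$ with $\gamma\in(\bQ G)^\times$ and $\upsilon\in\mathcal{U}$. The augmentation of $\upsilon$ is a rational number which is a unit at every prime, so it equals $\pm1$. Hence, the class of $\omega$ in $\mathcal{C}$ is $\rho(\pm1)=1$.

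\vspace{1mm}

Now, consider the local automorphisms of $L$ given by $k$ on $J$ and by the identity on $J^*$. Their determinant is $k^e$ at the trivial character and $k^{e+1}$ elsewhere. This shows that $k^e\omega\in\Delta$, and so $\rho(k^e)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm abelian} (b)]Let $M'$ be stably homeomorphic to $D_{n,d}$ and put $L'=\pi_2(M')$. After identifying the fundamental groups and orienting $M'$ suitably, we have an isometry of equivariant intersection forms
\[ \Phi:L'\oplus F\longrightarrow L\oplus F,\]
where $F$ is a free $\bZ G$-module with a hyperbolic form. Let $\Phi_{22}:F\longrightarrow F$ be the corresponding block of $\Phi$. The form on $L$ takes values in $\fa$ by Lemma~\ref{trace}. Thus $\Phi_{22}$ reduces to an isometry of the unimodular symmetric form on $F/\fa F$, and its determinant $\delta\in(\bZ/n\bZ)^\times$ satisfies $\delta^2=1$.

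\vspace{1mm}

By the Krull--Schmidt theorem over $\bZ_pG$, we have $L_p'\simeq L_p$ for all $p$. We claim that $\mathrm{cl}(L')=\rho(\delta)$. With $\psi_p$ as above, the map $\Phi\circ(\psi_p\oplus1)$ is an automorphism of $L_p\oplus F_p$. Since $\det(\Phi)\in(\bQ G)^\times$, the determinants of these automorphisms represent $\mathrm{cl}(L')$. Let $R$ be a local factor of $\bZ_pG$. If $\fa R=R$, then $L_R$ is free, and the determinant lies in $R^\times$. If $\fa R\neq R$, then $\Phi_{22}$ is invertible over $R$. By row and column operations, the determinant is then $\det(\Phi_{22})$ times that of an automorphism of $L_R$. This proves the claim.

\vspace{1mm}

Since $n$ is odd, the element $\delta$ is given by one sign for each prime $p$ dividing $n$. If $p\notin\Sigma_{n,d}$, then $-1$ is the $e$th power of an element of $\bZ_p^\times$ whose order is a power of two. By Lemma~\ref{Swan}, it follows that $\rho(\delta)$ depends only upon the signs at $p\in\Sigma_{n,d}$, and only up to an overall sign. Hence, there are at most $\nu$ possibilities for $L'$.
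\end{proof}

\begin{remark}For $d=2$, we have $\nu=1$, so all of the $M_{q,r}$ have $\Aut(G)$-isomorphic second homotopy modules. Nevertheless, the homotopy type of $M_{q,r}$ determines the set $\{q,r\}$. Indeed, the only primitive isotropic vectors in $H$ are then $\pm T_1$ and $\pm T_2$, and by (\ref{Lambda}) their orders in $H/\Lambda$ are $q$ and $r$.
\end{remark}

\section{Comparison between doubles}

This section is devoted to Theorem~\ref{thm doubles}. As in \cite{HoN}, we shall alter one relator of a presentation so as to multiply its boundary by an element $u$ of the group ring. It was observed there that the effect on the module (\ref{double}) is measured by $u\overline{u}^{-1}$. What we need is a finite group over which this quantity is not absorbed by local automorphisms. We shall choose one whose minimal Euler characteristic is attained at a pair of conjugate non-real characters. That a non-trivial character may govern the minimal Euler characteristic was first shown by R. G. Swan \cite{Swan}.

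\vspace{1mm}

In what follows, let $p$ be an odd prime. Write $G=V\rtimes C_4$, where $C_4=\langle t\rangle$ and $V\simeq(\bZ/p\bZ)^{16}$ is the free $\bF_pC_4$-module on $x_1,x_2,x_3,x_4$.

\subsection{Construction of the complexes} Let us call $u=\sum_{a=0}^3u_at^a\in\bZ C_4$ \emph{admissible} if it is a unit modulo $p$. Put $c=[x_1,x_2]$. For admissible $u$, let $X_u$ be the $2$-complex of the presentation with generators $t,x_1,x_2,x_3,x_4$ and the following relators.
\begin{enumerate}[(R1)]
\item $x_1^pt^{-4}$ and $[x_1,t^2x_1t^{-2}]t^{-4}$.
\item $x_j^p$ and $[x_j,t^2x_jt^{-2}]$ for $2\leq j\leq4$.
\item $[x_j,tx_jt^{-1}]$ for $1\leq j\leq4$.
\item $[x_j,t^ax_kt^{-a}]$ for $j<k$ and $0\leq a\leq3$, with $(j,k,a)\neq(1,2,0),(3,4,0)$.
\item $c[x_3,x_4]^{-1}$.
\item $\prod_{a=0}^3t^ac^{u_a}t^{-a}$.
\end{enumerate}
There are $2+6+4+22+1+1=36$ relators, and so $\chi(X_u)=32$.

\begin{lem}\label{presentation}For every admissible $u$, this is a presentation of $G$ on the given generators.
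\end{lem}
\begin{proof}All of the relators are trivial in $G$. Conversely, by (R1), the element $w=t^4=x_1^p$ is central in $\langle t,x_1\rangle$, and it equals $[x_1,t^2x_1t^{-2}]$. Conjugation by $t^2$ inverts this commutator, so $w^2=1$. We also have $w^p=[x_1^p,t^2x_1t^{-2}]=1$. Since $p$ is odd, we deduce that $w=1$.

\vspace{1mm}

Let $\widetilde{V}$ be the subgroup generated by all $t^ax_jt^{-a}$. By (R4), the element $c=[x_1,x_2]$ commutes with these generators for $j=3,4$. By (R5), we have $c=[x_3,x_4]$, so it commutes with them for $j=1,2$ as well. Hence $c$ is central in $\widetilde{V}$, and $c^p=[x_1^p,x_2]=1$. The conjugates of $c$ thus generate a cyclic $\bF_pC_4$-module. By (R6), it is annihilated by the unit $u$, whence $c=1$. We have now obtained all of the usual defining relations of the wreath product.
\end{proof}

Put $J_u=\pi_2(X_u)$ and $L_u=J_u\oplus J_u^*$. The cellular chain complexes of the universal covers of the $X_u$ have the same terms $F_2,F_1,F_0$ and the same first boundary map. Let $f\in F_2$ be the basis element given by (R6). Let $E_u$ be the endomorphism of $F_2$ which sends $f$ to $uf$ and fixes the other basis elements. Since $c=1$ in $G$, the second boundary maps are related by $\partial_u=\partial_1\circ E_u$. We then obtain a homomorphism
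\[ E_u:J_u\longrightarrow J_1.\]
It becomes an isomorphism over $\bZ_{(p)}$ because $u$ is a unit in $\bZ_{(p)}C_4$. Define
\[ \mathcal{E}_u=E_u\oplus(E_u^*)^{-1}:\bZ_{(p)}\otimes L_u\longrightarrow\bZ_{(p)}\otimes L_1.\]

\subsection{Two determinants} Let $\mathcal{O}=\bZ[i]$, regarded as a quotient of $\bZ G$ via $V\mapsto1$ and $t\mapsto i$. Write $u(i)$ for the image of $u$, and write $\mu_4=\mathcal{O}^\times$. For any $\bZ G$-module $L$, define the $\mathcal{O}$-module
\[ L^-=\{v\in L^V:t^2v=-v\}.\]
It is free when $L$ is a lattice. Since $\bQ\oplus(\bQ\otimes J_u)\simeq(\bQ G)^{32}$, both $J_u^-$ and $(J_u^*)^-$ have rank $32$. Determinants of maps between such modules, or between their localizations, will be taken with respect to $\mathcal{O}$-bases. They are well-defined up to $\mu_4$.

\begin{lem}\label{det1}The determinant of $\mathcal{E}_u$ on $\bZ_{(p)}\otimes L_u^-$ lies in $\mu_4\cdot u(i)/\overline{u(i)}$.
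\end{lem}
\begin{proof}Let $K$ be the kernel of $\partial_u$ on $\mathcal{O}\otimes_{\bZ G}F_2$. The Fox derivatives of $c$ vanish in $\bZ[G/V]$, so $f$ is a cycle over $\mathcal{O}$. Hence $K=K'\oplus\mathcal{O}f$, where $K'$ consists of the cycles in the span of the other basis elements. In particular, the module $K$ is independent of $u$, and $E_u$ acts on it with determinant $u(i)$.

\vspace{1mm}

Multiplication by the central element $(1-t^2)\sum_{v\in V}v$ identifies the complex $\mathcal{O}\otimes_{\bZ G}F_*$ with $F_*^-$. It therefore identifies $K$ with $J_u^-$, and so $E_u:J_u^-\longrightarrow J_1^-$ has determinant in $\mu_4\cdot u(i)$.

\vspace{1mm}

Next, let $K_u$ be the image of $\mathcal{O}\otimes_{\bZ G}J_u$ in $K$. Since $\bQ G$ is semisimple, this is the quotient of $\mathcal{O}\otimes_{\bZ G}J_u$ by its torsion, whence
\[ (J_u^*)^-=\Hom_\bZ(K_u,\bZ).\]
The finite $\mathcal{O}$-module $K/K_u\simeq H_2(G;\mathcal{O})$ does not depend upon $u$. Thus, the inclusions of $K_u$ and $K_1$ into $K$ have the same determinant up to $\mu_4$. It follows that $E_u:K_u\longrightarrow K_1$ also has determinant in $\mu_4\cdot u(i)$. The action on the dual is contragredient, so $E_u^*:(J_1^*)^-\longrightarrow(J_u^*)^-$ has determinant in $\mu_4\cdot\overline{u(i)}$. This proves the lemma.
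\end{proof}

Note that $V$ is characteristic in $G$. Let $\Aut^+(G)$ be the group of automorphisms of $G$ which act trivially on $G/V$. It has index at most two in $\Aut(G)$. For $\theta\in\Aut^+(G)$, any $\theta$-semilinear map of $\bZ G$-modules is $\mathcal{O}$-linear on the submodules $L^-$.

\begin{lem}\label{det2}Let $\theta\in\Aut^+(G)$ and let $\Psi$ be a $\theta$-semilinear automorphism of $\bZ_{(p)}\otimes L_1$. Then, the determinant of $\Psi$ on $L_1^-/pL_1^-$ lies in the subring $\bF_p$ of $\mathcal{O}/p\mathcal{O}$.
\end{lem}
\begin{proof}Multiplying by an integer coprime to $p$, we may assume that $\Psi(L_1)\subset L_1$. Put $W=(\bigwedge^2V)^-$. Over an algebraic closure of $\bF_p$, fix a primitive fourth root of unity $\zeta$, and let $V_a$ be the $\zeta^a$-eigenspace of $t$ on $V$. Each $V_a$ has dimension four and is preserved by $\theta$. The two eigenspaces of $t$ on $W$ are
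\[ (V_0\otimes V_1)\oplus(V_2\otimes V_3)\mbox{ and }(V_0\otimes V_3)\oplus(V_1\otimes V_2).\]
Both have dimension $32$, and $\theta$ acts on both with determinant $\det(\theta|_V)^4$. Hence $W$ is free of rank $32$ over $\mathcal{O}/p\mathcal{O}$, and the determinant of $\theta$ on $W$ lies in $\bF_p$. The same is then true for the contragredient action on the Pontryagin dual $W^\vee$.

\vspace{1mm}

Since $p$ is odd, the natural maps
\[ J_1^-/pJ_1^-\longrightarrow\tH^0(V;J_1)^-=W\mbox{ and }(J_1^*)^-/p(J_1^*)^-\longrightarrow\tH^0(V;J_1^*)^-=W^\vee\]
are surjective. By comparing ranks, we see that they are isomorphisms. It thus suffices to compute the determinant of $\Psi$ on $\tH^0(V;L_1)^-=W\oplus W^\vee$.

\vspace{1mm}

Let $J'$ be the twist of $J_1$ by $\theta$. Both $J_1$ and $J'$ are third syzygies over $\bZ V$, and $\Psi$ is a $\bZ V$-homomorphism $J_1\oplus J_1^*\longrightarrow J'\oplus J'^*$. By naturality, the identifications (\ref{shift}) for $J_1$ and for $J'$ differ by the action of $\theta$. Proposition~\ref{Tate} (b) now shows that $\Psi$ is block triangular on $W\oplus W^\vee$. By Proposition~\ref{Tate} (a), its diagonal blocks are integer multiples of the maps induced by $\theta$. Their determinants lie in $\bF_p$, and the claim follows.
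\end{proof}

\subsection{Proof of Theorem~\ref{thm doubles}} We shall choose the $Y_j$ among the complexes $X_u$.

\begin{proof}[Proof of Theorem~\ref{thm doubles} (a)]Let $u$ and $v$ be admissible. The double $M(X_u)$ is obtained from $\#5(S^1\times S^3)$ by spin surgery on circles representing the relators. Let $Z$ be the result of spin surgery on (R1) to (R5) and on both versions of (R6), for $u$ and for $v$. By Lemma~\ref{presentation}, the circle for $v$ is null-homotopic in $M(X_u)$. Since the surgery is spin, we obtain $Z\cong M(X_u)\#(S^2\times S^2)$. By symmetry, we have $Z\cong M(X_v)\#(S^2\times S^2)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm doubles} (b)]For admissible $u$, put
\[ w_u=u(i)/\overline{u(i)}\in(\mathcal{O}/p\mathcal{O})^\times.\]
Suppose that $\psi:L_u\longrightarrow L_v$ is a $\theta$-semilinear isomorphism with $\theta\in\Aut^+(G)$. Its determinant on $L_u^-$ lies in $\mu_4$. By Lemma~\ref{det1}, the determinant of $\mathcal{E}_v\circ\psi\circ\mathcal{E}_u^{-1}$ on $L_1^-/pL_1^-$ is then an element
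\[ \xi\in\mu_4\cdot w_vw_u^{-1},\mbox{ and in particular }\xi\overline{\xi}=1.\]
But $\xi\in\bF_p$ by Lemma~\ref{det2}, whence $\xi=\pm1$. We deduce that $w_u^4=w_v^4$.

\vspace{1mm}

Now, we have $\bF_pC_4\simeq\bF_p\times\bF_p\times\mathcal{O}/p\mathcal{O}$, so $u(i)$ may be any unit modulo $p$. It follows that $w_u$ runs over all elements of norm one in $\mathcal{O}/p\mathcal{O}$. They form a cyclic group whose order is $p-1$ or $p+1$, whichever is divisible by four. Hence $w_u^4$ takes at least $(p-1)/4$ values. Since $\Aut^+(G)$ has index at most two, it takes at most two values on each $\Aut(G)$-isomorphism class. The modules $L_u$ therefore fall into at least $(p-1)/8$ such classes. In view of (\ref{double}), we may take $Y_1,\dots,Y_m$ to consist of one $X_u$ from each class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, New York, 1982.

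\bibitem{CR}C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. II}, Wiley, New York, 1987.

\bibitem{Fro}A. Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. 274/275 (1975), 112--124.

\bibitem{HK}I. Hambleton and M. Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. 280 (1988), 85--104.

\bibitem{HaN}I. Hambleton and J. Nicholson, \emph{Four-manifolds, two-complexes and the quadratic bias invariant}, available on arXiv.

\bibitem{HoN}T. Hofmann and J. Nicholson, \emph{Second homotopy modules and infinite homotopy stable classes of four-manifolds}, arXiv:2611.31642.

\bibitem{Jac}H. Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968), 1--29.

\bibitem{Kreck}M. Kreck, \emph{Surgery and duality}, Ann. of Math. (2) 149 (1999), 707--754.

\bibitem{KS}M. Kreck and J. A. Schafer, \emph{Classification and stable classification of manifolds: some examples}, Comment. Math. Helv. 59 (1984), 12--38.

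\bibitem{Metzler}W. Metzler, \emph{\"Uber den Homotopietyp zweidimensionaler CW-Komplexe und Elementartransformationen bei Darstellungen von Gruppen durch Erzeugende und definierende Relationen}, J. Reine Angew. Math. 285 (1976), 7--23.

\bibitem{SD}A. J. Sieradski and M. N. Dyer, \emph{Distinguishing arithmetic for certain stably isomorphic modules}, J. Pure Appl. Algebra 15 (1979), 199--217.

\bibitem{Swan}R. G. Swan, \emph{Minimal resolutions for finite groups}, Topology 4 (1965), 193--208.

\bibitem{Ullom}S. V. Ullom, \emph{Nontrivial lower bounds for class groups of integral group rings}, Illinois J. Math. 20 (1976), 361--371.

\end{thebibliography}

\end{document}
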